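\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\bf Complete Simulation-Based Calibration Checking:\\
Three Fixed Test Quantities Are Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulation-based calibration checking (SBC) can expose any incorrect posterior, provided the test quantity is chosen with knowledge of the error. We show that this knowledge is unnecessary. For every model whose posteriors have no atoms, we construct three test quantities, depending on the model alone, for which uniform ranks among two posterior draws imply that the computation is correct for almost every dataset. A fixed linear combination of the rank probabilities is equivalent, up to absolute constants, to the mean Cram\'er--von Mises error. Both numbers are optimal. For any two test quantities and any finite number of draws, some incorrect posterior passes, and with a single draw no finite set of test quantities is enough. The three quantities use a posterior distribution function. If the checker may use random numbers, we obtain a complete check from one test quantity that needs only prior draws and likelihood evaluations and also covers discrete parameters.
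\end{abstract}

\section{Introduction}

Simulation-based calibration checking \citep{cook,talts} tests a program for Bayesian inference on data simulated from the model. Write $m$ for the marginal distribution of the data $y\in Y$, $\pi_y$ for the posterior on the parameter space $\Theta$, and $\phi_y$ for the distribution that the program samples from. One simulation consists of
\[
\tilde\theta\sim\pi_\text{prior},\qquad y\sim\pi_\text{obs}(\cdot\mid\tilde\theta),\qquad
\theta_1,\dots,\theta_M\overset{\text{iid}}{\sim}\phi_y .
\]
Given a test quantity $f(\theta,y)$, we record the rank $N\in\{0,\dots,M\}$ of $f(\tilde\theta,y)$ among the values $f(\theta_1,y),\dots,f(\theta_M,y)$, breaking ties at random. A correct program gives uniform ranks. The converse is the difficult direction, because the ranks are pooled over datasets and errors made on different datasets can cancel.

\subsection{Completeness of SBC}

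\citet[Theorem 6]{modrak} proved a converse. In the limit $M\to\infty$, the density ratio $\pi_\text{post}(\theta\mid y)/\phi(\theta\mid y)$ has uniform ranks only if $\phi$ is correct. Thus each incorrect program fails for some test quantity. They point out two drawbacks: the quantity is built from the program under test, and it uses the correct posterior density. In their Section 6.2 they also state that, in nontrivial models, no finite list of test quantities can exclude every incorrect posterior.

\subsection{Proposed test quantities}

We show that such a list exists whenever the posteriors have no atoms, and we find its smallest size for every finite $M$.
\begin{itemize}
\item Three explicit test quantities detect every incorrect program as soon as $M\ge2$. They do not depend on the program, and their ranks measure its error up to constant factors (Theorem~\ref{th:three}).
\item Two test quantities are never enough for finite $M$, however they depend on the data. No finite number is enough for $M=1$ (Theorem~\ref{th:two}).
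\item With auxiliary randomness, one test quantity and $M=2$ are enough in every model with a likelihood, and no posterior calculation is required (Theorem~\ref{th:random}). This removes both drawbacks of the density ratio.
\end{itemize}

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:theory} states the results. Section~\ref{sec:case} works through a small model, and Section~\ref{sec:conclusions} discusses what remains open. All proofs are in Appendix A.

\section{Related work}\label{sec:related}

\subsection{Test quantities adapted to the program}

\citet{saad} showed that an ordering built from two discrete distributions tells them apart with finitely many draws. \citet{yao} learn the test statistic with a classifier, and an optimal classifier gives a divergence that vanishes only at the correct posterior. Building on \citet{hu}, \citet{bansal} bound the shift of the mean density-ratio rank from below by half the total variation distance, and they allow for an estimated ratio. In each case the statistic changes with the program.

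\subsection{Infinite families of test quantities}

\citet{lemos} characterize the correct posterior by coverage of regions centered at $\theta_r(y)$, for all functions $\theta_r$. \citet{chen} prove a related characterization and optimize over the centering function. These conditions range over infinitely many test quantities. They have the advantage of needing no likelihood. We know of no earlier finite family that is complete in general, nor of a matching lower bound.

\subsection{Miscellaneous}

\citet{lehmann} expressed a Cram\'er--von Mises distance through the ranks of two draws from each of two distributions. SBC has only one draw from the true posterior per dataset, and our construction makes up for the missing draw. It uses uniformity-preserving folds of the unit interval; see \citet{hofert} for such maps in general. Theorem~\ref{th:random} uses the idea behind Stein discrepancies \citep{gorham}, whose conditional versions have been applied to calibration \citep{glaser}. Markov transitions enter rank tests in a different way in \citet{gandy}. Lemma~\ref{le:zeros} is a version of a standard second-order argument from control theory \citep{agrachev,arutyunov}.

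\section{Theoretical results}\label{sec:theory}

Throughout, $\Theta$ and $Y$ are standard Borel spaces, and $\iota:\Theta\to[0,1]$ is a fixed measurable injection. Such a map always exists.

\begin{definition}[Posterior family, test quantity]
A \emph{posterior family} $\phi$ is a probability kernel from $Y$ to $\Theta$; it need not have densities. It is \emph{correct} if $\phi_y=\pi_y$ for $m$-almost every $y$. A \emph{test quantity} is a measurable $f:\Theta\times Y\to\R$. Its distribution functions under $\pi_y$ and $\phi_y$ are $C_f(\cdot\mid y)$ and $C_{\phi,f}(\cdot\mid y)$. The model is \emph{atomless} if almost every $\pi_y$ has no atoms.
\end{definition}

\begin{definition}[Passing SBC, completeness]
The family $\phi$ passes \emph{$M$-sample SBC} w.r.t.\ $f$ if $N$ is uniform on $\{0,\dots,M\}$. It passes \emph{continuous SBC} w.r.t.\ $f$ if
\begin{equation}\label{eq:R}
R=\phi_y\{\theta:f(\theta,y)<f(\tilde\theta,y)\}+\xi\,\phi_y\{\theta:f(\theta,y)=f(\tilde\theta,y)\}
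\end{equation}
is uniform on $[0,1]$, where $\xi$ is an independent uniform variable on $[0,1]$. A set of test quantities is \emph{complete} for one of these checks if every family that passes w.r.t.\ all of its members is correct.
\end{definition}

These notions of passing are those of \citet{modrak}. A correct family passes every check, and each test quantity is checked through its own rank distribution only.

\subsection{Three test quantities suffice}

Let $A,B:[0,1]\to[0,1]$ be the continuous functions that are linear between the following knots:
\begin{equation}\label{eq:AB}
\begin{array}{c|cccc}
u&0&2/7&4/7&1\\\hline
A(u)&0&1&0&1\\
B(u)&0&1/2&1&0
\end{array}
\end{equation}
Both preserve the uniform distribution. Let $f$ be a test quantity such that $C_f(\cdot\mid y)$ is continuous for almost every $y$, and set
\begin{equation}\label{eq:three}
f_1(\theta,y)=C_f\big(f(\theta,y)\mid y\big),\qquad f_2=A(f_1),\qquad f_3=B(f_1).
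\end{equation}
Run SBC with $M=2$, let $p_{ji}$ be the probability that $f_j$ has rank $i$, and define
\[
\Delta(\phi)=-77p_{11}-7p_{12}+7p_{21}+7p_{22}+30p_{31}+40p_{32}.
\]
The coefficients sum to zero, so uniform ranks give $\Delta(\phi)=0$. We compare $\Delta$ with the mean Cram\'er--von Mises error of the fitted distribution of $f$,
\[
\mathcal E_f(\phi)=\int_Y m(\mathrm dy)\int_\R\big(C_{\phi,f}(s\mid y)-C_f(s\mid y)\big)^2\,C_f(\mathrm ds\mid y).
\]

\begin{theorem}[Three test quantities]\label{th:three}
For every posterior family $\phi$,
\[
3\,\mathcal E_f(\phi)\le\Delta(\phi)\le147\,\mathcal E_f(\phi).
\]
If $\phi$ passes $M$-sample SBC for some $M\ge2$, or continuous SBC, w.r.t.\ $f_1,f_2,f_3$, then $C_{\phi,f}(\cdot\mid y)=C_f(\cdot\mid y)$ for almost every $y$. In an atomless model, the choice $f=\iota$ makes $\{f_1,f_2,f_3\}$ complete for all of these checks.
\end{theorem}

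In words, every dataset contributes a nonnegative amount to $\Delta$, so errors cannot cancel. One simulation gives an unbiased estimate of $\Delta$ that takes values in an interval of length $124$. Suppose we reject when the average over $S$ simulations exceeds $3\delta/2$. By Hoeffding's inequality, this distinguishes a correct program from one with $\mathcal E_f(\phi)\ge\delta$, with both error probabilities at most $\exp(-S\delta^2/3500)$. The bound does not involve the model or the dimension of the data.

\subsection{Two test quantities never suffice}

\begin{theorem}[Lower bounds]\label{th:two}
Let the model be atomless and $0<\eta<1$. Consider either
\begin{enumerate}
\item any finite $M$ and any two test quantities, or
\item $M=1$ and any finite set of test quantities.
\end{enumerate}
Then some incorrect family $\phi$ with $|\mathrm d\phi_y/\mathrm d\pi_y-1|\le\eta$ passes $M$-sample SBC w.r.t.\ all of the given quantities.
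\end{theorem}

The test quantities need only be measurable. They may have ties and may use full knowledge of the posterior. There is also no assumption on the data space.

\begin{corollary*}[Size of a complete set]
In every atomless model and for every finite $M\ge2$, the smallest complete set for $M$-sample SBC has exactly three members. For $M=1$ there is no finite complete set.
\end{corollary*}

\subsection{One randomized test quantity}

The quantities in \eqref{eq:three} use the posterior distribution of $f$. We can avoid this if a test quantity may use fresh random numbers each time it is evaluated. Here the model is arbitrary, with a proper prior and a finite likelihood $\ell_y(\theta)=\pi_\text{obs}(y\mid\theta)$. Given $(\theta,y)$, proceed as follows.
\begin{enumerate}
\item Draw $\theta'$ from the prior. Set $\theta^+=\theta'$ with probability $\min\{1,\ell_y(\theta')/\ell_y(\theta)\}$, read as $1$ when $\ell_y(\theta)=0$. Otherwise set $\theta^+=\theta$. Call this Markov kernel $K_y$.
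\item Draw $\omega$ uniformly from $[0,1]$.
\item Return $\omega$ if $\iota(\theta)\le\omega<\iota(\theta^+)$, and $-\omega$ if $\iota(\theta^+)\le\omega<\iota(\theta)$. Otherwise return $\omega$ with a random fair sign.
\end{enumerate}
Apply this independently to $\tilde\theta,\theta_1,\theta_2$, and let $N$ be the rank of the first output among the other two. Put
\[
d_y(t)=\phi_y\{\iota\le t\}-(\phi_yK_y)\{\iota\le t\}.
\]

\begin{theorem}[One randomized test quantity]\label{th:random}
For every posterior family $\phi$,
\[
\Pr(N=1)=\frac13-\frac12\int_Y m(\mathrm dy)\int_0^1\Big(\int_x^1d_y(t)\dd t\Big)^2\mathrm dx .
\]
This probability equals $1/3$ if and only if $\phi$ is correct. For a correct family, $N$ is uniform.
\end{theorem}

Every error therefore shows up in the same way, as a shortage of middle ranks. There is no conflict with Theorem~\ref{th:two}, because the program cannot alter the distribution of the checker's random numbers.

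\subsection{The role of the assumptions}

For deterministic test quantities, Theorem~\ref{th:three} cannot be extended to all models or made independent of the model. Continuous SBC also behaves differently from its finite versions.

\begin{proposition}[Limits of the construction]\label{pr:limits}
\
\begin{enumerate}
\item If $\Theta$ is finite and $\pi_y$ is not almost surely confined to a finite set of distributions, then no finite set of test quantities is complete, even for continuous SBC.
\item Fix an atomless model, a finite $M$ and a finite set of test quantities. There is a second model for which the posterior family of the first is incorrect but passes $M$-sample SBC w.r.t.\ all of them.
\item In an atomless model where $m$ is not a point mass, the smallest complete set for continuous SBC has two or three members. It has two when $Y$ has two points.
\end{enumerate}
\end{proposition}

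\section{Analytic case study}\label{sec:case}

Take $\theta\sim\mathrm{uniform}(0,1)$ and $y\sim\mathrm{Bernoulli}(\theta)$. \citet[Appendix B]{modrak} describe incorrect families in this model that pass SBC for both $\theta$ and the likelihood. With $f=\theta$, our first quantity is
\[
f_1(\theta,0)=2\theta-\theta^2,\qquad f_1(\theta,1)=\theta^2 .
\]
Since $f$ is injective, $f_1$, $A(f_1)$ and $B(f_1)$ reject every incorrect family with two draws per dataset.

For example, suppose the program returns the prior. It passes SBC w.r.t.\ $f_1$, which orders the parameters as $\theta$ does. For either value of $y$, its Cram\'er--von Mises error is $\int_0^1(\sqrt u-u)^2\dd u=1/30$. Hence $\Delta\ge1/10$, and the ranks of $f_2$ or $f_3$ must be nonuniform.

\section{Conclusions}\label{sec:conclusions}

\subsection{Choosing test quantities}

Cancellation across datasets can be ruled out by a fixed design. When a sampler is tested on a model where the posterior distribution of $f$ is known, two extra rank histograms certify that distribution for almost every dataset. When only the likelihood is available, Theorem~\ref{th:random} gives a complete check for the cost of two likelihood evaluations per draw.

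\subsection{Limitations}

Completeness concerns exact rank distributions, and small errors still take many simulations to find. In high dimensions, an injection $\iota$ may turn an important error into a small value of $\mathcal E_\iota$. The kernel $K_y$ moves rarely when the posterior is far from the prior, which lowers the power of the randomized check. That check also presumes that the likelihood is evaluated correctly.

We have found the smallest complete set for every finite $M$. For continuous SBC on a general data space, we have not determined whether the answer is two or three.

\section*{Appendix A: Proofs}

Expectations $\E$ are under the joint distribution of the model, together with any tie-breaking variables. We discard $m$-null sets of datasets without comment.

\begin{lemma}[Ranks and moments]\label{le:moments}
A family passes $M$-sample SBC w.r.t.\ $f$ if and only if $\E\psi(R)=\int_0^1\psi$ for all polynomials $\psi$ of degree at most $M$. In particular, passing for some $M\ge2$, or passing continuous SBC, implies passing for $M=2$.
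\end{lemma}

\begin{proof}
Break ties by attaching independent uniform variables to all draws, using $\xi$ for $\tilde\theta$. Given $(\tilde\theta,y,\xi)$, the rank is binomial with parameters $M$ and $R$. The polynomials $\binom Mi x^i(1-x)^{M-i}$ form a basis of the polynomials of degree at most $M$, and each has integral $1/(M+1)$.
\end{proof}

\subsection*{A.1\quad Proof of Theorem~\ref{th:three}}

Fix $y$. Let $F_j$ be the distribution function of $f_j$ under $\phi_y$, put $H_j(u)=F_j(u)-u$, and write $\|\cdot\|$ for the norm of $L^2[0,1]$. For all but countably many $u\in(0,1)$, exactly one $s$ has $C_f(s\mid y)=u$, and then $\{f_1\le u\}=\{f\le s\}$. Therefore
\begin{equation}\label{eq:cvm}
\mathcal E_f(\phi)=\int_Y\|H_1\|^2\,m(\mathrm dy).
\end{equation}
For Lipschitz $\chi$, integration by parts gives
\begin{equation}\label{eq:parts}
\int_0^1\chi'H_j\dd u=\int_0^1\chi\dd u-\int_{[0,1]}\chi\dd F_j .
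\end{equation}

\paragraph{Step 1: a quadratic relation.} Let
\[
\psi_1(u)=147u^2-154u,\qquad\psi_2(u)=14u-7u^2,\qquad\psi_3(u)=60u-20u^2 .
\]
We claim that
\begin{equation}\label{eq:relation}
\psi_1(u)+\psi_2(A(u))+\psi_3(B(u))=0\qquad\text{for all }u\in[0,1].
\end{equation}
Put $t=7u$, so that $\psi_1(u)=3t^2-22t$. For $t\le4$ we have $B=t/4$, and $A$ is $t/2$ or $2-t/2$. As $\psi_2(2-a)=\psi_2(a)$, the other two terms add up to
\[
(7t-\tfrac74t^2)+(15t-\tfrac54t^2)=22t-3t^2 .
\]
For $t=4+3z$ with $z\in[0,1]$, we have $A=z$ and $B=1-z$. Then $\psi_1(u)=27z^2+6z-40$, while $\psi_2(z)+\psi_3(1-z)=40-6z-27z^2$. This proves the claim.

\paragraph{Step 2: the linear terms cancel.} Given $y$, each $f_j(\tilde\theta,y)$ is uniform and independent of the program's draws, so ties with it have probability zero. Its rank is $1$ with probability $\int_0^12F_j(1-F_j)\dd u$ and $2$ with probability $\int_0^1F_j^2\dd u$. Since
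\[
cF^2+dF=\tfrac d2\cdot2F(1-F)+(c+d)F^2,
\]
the coefficients in the definition of $\Delta$ give
\[
\Delta(\phi)=\int_Y\Delta_y\,m(\mathrm dy),\qquad\Delta_y=\sum_{j=1}^3\int_0^1\psi_j(F_j(u))\dd u .
\]
Let $c_j$ be the leading coefficient of $\psi_j$. Expanding $\psi_j(u+H_j)$ and using \eqref{eq:parts},
\[
\int_0^1\psi_j(F_j)\dd u=2\int_0^1\psi_j\dd u-\int\psi_j\dd F_j+c_j\|H_j\|^2 .
\]
Integrating \eqref{eq:relation} against the uniform distribution gives $\sum_j\int_0^1\psi_j\dd u=0$. Integrating it against $F_1$ gives $\sum_j\int\psi_j\dd F_j=0$. Hence
\begin{equation}\label{eq:identity}
\Delta_y=147\|H_1\|^2-T,\qquad T=7\|H_2\|^2+20\|H_3\|^2 .
\end{equation}
Together with \eqref{eq:cvm}, this proves the upper bound.

\paragraph{Step 3: the folds lose a fixed fraction of the error.} Let $\chi$ be a primitive of $H_2$. Apply \eqref{eq:parts} to $\chi$ with $j=2$, and to $\chi\circ A$ with $j=1$. The right sides agree, so
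\[
\|H_2\|^2=\int_0^1A'(u)H_2(A(u))H_1(u)\dd u .
\]
The same argument applies to $B$ and $H_3$. Thus $T=\int_0^1GH_1\dd u$, where
\[
G=7A'\cdot(H_2\circ A)+20B'\cdot(H_3\circ B).
\]
Each of $A$ and $B$ maps the uniform distribution on $[0,4/7]$ to the uniform distribution on $[0,1]$, and the same holds on $[4/7,1]$. On the first interval $|A'|=7/2$ and $|B'|=7/4$. On the second, $|A'|=|B'|=7/3$. With $a=\|H_2\|$ and $b=\|H_3\|$, the triangle inequality on each interval gives
\begin{align*}
\|G\|^2&\le\tfrac47\big(\tfrac{49}2a+35b\big)^2+\tfrac37\big(\tfrac{49}3a+\tfrac{140}3b\big)^2\\
&=\tfrac13\big(1372a^2+4900ab+4900b^2\big)\\
&=144\,T-\tfrac13\big(1652a^2-4900ab+3740b^2\big).
\end{align*}
The last bracket is nonnegative because $2450^2<1652\cdot3740$. By Cauchy--Schwarz, $T\le12\sqrt T\,\|H_1\|$, so $T\le144\|H_1\|^2$. Now \eqref{eq:identity} gives $\Delta_y\ge3\|H_1\|^2$, which proves the lower bound.

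\paragraph{Step 4: completeness.} If $\phi$ passes, then $\Delta(\phi)=0$ by Lemma~\ref{le:moments}. So for almost every $y$, the quantity $f_1$ is uniform under $\phi_y$. Given $s$, put $u=C_f(s\mid y)$. Then $\{f\le s\}\subset\{f_1\le u\}$ and $\{f>s\}\subset\{f_1\ge u\}$, which forces $C_{\phi,f}(s\mid y)=u$. In an atomless model, $\iota$ has a continuous posterior distribution function. As $\iota$ is a Borel injection, its distribution determines that of $\theta$. \qed

\subsection*{A.2\quad Perturbing the posterior}

The first lemma supplies perturbations, and the second finds exact solutions among them.

\begin{lemma}[Supply of perturbations]\label{le:supply}
Let $\lambda_y$ be an atomless probability kernel from $Y$ to a standard Borel space $\mathcal T$. Let $S\subset\mathcal T\times Y$ have positive measure under $\lambda_y(\mathrm dt)m(\mathrm dy)$. Let $X(S)$ be the space of bounded measurable $h$ that vanish off $S$ and satisfy $\int h\dd\lambda_y=0$ for all $y$, modulo null functions. Then $X(S)$ has infinite dimension. A bounded function orthogonal to $X(S)$ agrees almost everywhere on $S$ with a function of $y$.
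\end{lemma}

\begin{proof}
For bounded $g$, let $\bar g(y)$ be its $\lambda_y$-average over the section of $S$ at $y$, or $0$ if that section is null. Then $\Pi g=\I_S\,(g-\bar g)$ lies in $X(S)$, and $\int g\,\Pi g=\int(\Pi g)^2$. This gives the second claim. Let $\tau:\mathcal T\to[0,1]$ be a measurable injection. A nonconstant polynomial in $\tau$ has finite level sets, so the functions $\Pi(\tau^k)$, $k\ge1$, are linearly independent.
\end{proof}

\begin{lemma}[Small zeros of polynomial maps]\label{le:zeros}
Let $X$ be a real vector space and $\Phi:X\to\R^n$ a polynomial map with $\Phi(0)=0$, linear part $L$ and quadratic part $Q$. Suppose that $h_1,\dots,h_r\in\ker L$, $r\ge1$, are linearly independent and satisfy
\[
Q\Big(\sum_kt_kh_k\Big)=\sum_kt_k^2Q(h_k)\qquad\text{for all }t\in\R^r .
\]
Suppose also that the $Q(h_k)$ positively span $\R^n/L(X)$. Then some finite-dimensional subspace of $X$ contains nonzero zeros of $\Phi$ arbitrarily close to $0$. In particular, this holds if $L$ is onto and $X$ has infinite dimension.
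\end{lemma}

\begin{proof}
Choose a finite-dimensional $W\subset X$ with $L(W)=L(X)$. Modulo $L(X)$, the vector $-\sum_kQ(h_k)$ is a nonnegative combination of the $Q(h_k)$. So there are $t_k^0>0$ and $w^0\in W$ with $Lw^0+\sum_k(t^0_k)^2Q(h_k)=0$. The map
\[
\Psi(\varepsilon,t,w)=\varepsilon^{-2}\,\Phi\Big(\varepsilon\sum_kt_kh_k+\varepsilon^2w\Big)
\]
is polynomial, and $\Psi(0,t,w)=Lw+\sum_kt_k^2Q(h_k)$. At $(0,t^0,w^0)$ it vanishes and its derivative in $(t,w)$ is onto. The implicit function theorem gives zeros $(\varepsilon,t(\varepsilon),w(\varepsilon))$ converging to this point. The corresponding zeros of $\Phi$ have the form $\varepsilon\big(\sum_kt_k^0h_k+o(1)\big)$, so they are nonzero. For the last statement, take $r=1$ and any nonzero $h_1\in\ker L$.
\end{proof}

Now assume that the model is atomless. Take $\lambda_y=\pi_y$ in Lemma~\ref{le:supply} and put $X=X(\Theta\times Y)$. A nonzero $h\in X$ with $\sup|h|\le\eta$ defines an incorrect family $\phi^h_y=(1+h)\pi_y$.

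Fix a test quantity $f$, and let $U$ be the variable \eqref{eq:R} for the correct family. It is the distribution function of the pair $(f,\xi)$ in lexicographic order, evaluated at that pair. So $U$ is uniform given $y$, and it orders independent copies of the pair in the same way almost surely. The variable \eqref{eq:R} for $\phi^h$ is therefore
\[
U+H(U,y),\qquad\text{where } H(u,y)=\E\big[h(\tilde\theta,y)\,\I[U\le u]\mid y\big].
\]
Let $\mathcal P$ be the space of polynomials of degree at most $M$, modulo constants. Define a polynomial map $\Phi_f$ from $X$ to the dual space $\mathcal P^*$ by
\begin{equation}\label{eq:Phi}
\Phi_f(h)(\psi)=\int_Ym(\mathrm dy)\int_0^1\big[\psi(u+H(u,y))-\psi(u)\big]\dd u .
\end{equation}
By Lemma~\ref{le:moments}, $\phi^h$ passes $M$-sample SBC w.r.t.\ $f$ exactly when $\Phi_f(h)=0$. Integration by parts shows that the linear part of $\Phi_f$ is
\begin{equation}\label{eq:L}
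L_f(h)(\psi)=-\E[h\,\psi(U)].
\end{equation}

\subsection*{A.3\quad Proof of Theorem~\ref{th:two}}

When $M=1$, each $\Phi_f$ is linear. Finitely many linear conditions have a nonzero solution in $X$, and scaling it proves part 2.

For part 1, call the two test quantities $f$ and $f'$, and put $\Phi=(\Phi_f,\Phi_{f'})$. We need nonzero zeros of $\Phi$ with arbitrarily small supremum norm.

\paragraph{Step 1: ties.} Suppose that, with positive probability, $f'(\tilde\theta,y)$ is an atom of the posterior distribution of $f'$. Every atom is a quantile at some rational level. So for some rational $x$, the set $S'$ on which $f'(\theta,y)$ equals its posterior $x$-quantile has positive probability. A perturbation in $X(S')$ leaves the distribution of $f'$ unchanged for every $y$, so $\Phi_{f'}=0$ on $X(S')$.

If $f$ also lies at one of its atoms on a part of $S'$ with positive probability, choose a set $S$ for $f$ in the same way, with $S\cap S'$ of positive probability. Then $\Phi=0$ on $X(S\cap S')$, and we are done.

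Otherwise $U=C_f(f\mid y)$ almost surely on $S'$. If $\psi$ annihilates $L_f(X(S'))$, then by \eqref{eq:L} and Lemma~\ref{le:supply}, $\psi(U)$ is a function of $y$ on $S'$. Since $U$ is uniform given $y$, the polynomial $\psi$ is constant. Thus $L_f$ is onto on $X(S')$, and Lemma~\ref{le:zeros} applies.

By symmetry, we may now assume that neither quantity has atoms. Then $U=C_f(f\mid y)$ and $V=C_{f'}(f'\mid y)$ are functions of $(\theta,y)$, and each is uniform given $y$.

\paragraph{Step 2: an algebraic relation.} If the linear part $L$ of $\Phi$ is onto, Lemma~\ref{le:zeros} finishes the proof. If not, Lemma~\ref{le:supply} gives polynomials $\psi,\psi^*$, not both constant, such that $\psi(U)+\psi^*(V)$ is a function of $y$. Its conditional mean does not depend on $y$, so it is constant. Hence there are polynomials $a,b$, both necessarily nonconstant, with
\[
Z:=a(U)=b(V)\qquad\text{almost surely.}
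\]
Delete from $\R$ the critical values of $a$ and $b$ and their values at $0$ and $1$. Let $J$ be one of the remaining open intervals with $\Pr(Z\in J)>0$; it is bounded. Over $J$, the restrictions of $a$ and $b$ to $[0,1]$ have finitely many real-analytic inverse branches. Denote these by $r_i$, with $i\in I_+$ for $a$ and $i\in I_-$ for $b$. Put
\[
\epsilon_i=\pm1\ \text{ for }i\in I_\pm,\qquad p_i=|r_i'|>0,\qquad s_i=\operatorname{sign}r_i' .
\]
Branches of the same polynomial have disjoint ranges.

When $Z\in J$, there is a unique pair $e=(i,j)\in I_+\times I_-$ with $U=r_i(Z)$ and $V=r_j(Z)$. View $e$ as an edge of a bipartite graph on $I_+\cup I_-$. On the event that the edge is $e$, let $w_e(z,y)$ be the density of $(Z,y)$ with respect to $\mathrm dz\,m(\mathrm dy)$. Uniformity of $U$ and $V$ given $y$ shows that these densities exist and that
\begin{equation}\label{eq:weights}
\sum_{e\ni i}w_e(z,y)=p_i(z)\qquad\text{for every vertex $i$, almost everywhere.}
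\end{equation}

There are only finitely many graphs on these vertices. We can therefore choose a compact interval $J_0\subset J$ and a set $\Omega\subset J_0\times Y$ of positive measure on which \eqref{eq:weights} holds, the graph $\{e:w_e>0\}$ is fixed, and its weights are bounded away from zero. Let $I$ be the vertex set of one connected component. It meets both $I_+$ and $I_-$. Summing \eqref{eq:weights} over the two sides of the component gives
\begin{equation}\label{eq:balance}
\sum_{i\in I}\epsilon_ip_i(z)=0
\end{equation}
on a set of $z$ with positive measure. By analyticity, \eqref{eq:balance} holds on all of $J$.

\paragraph{Step 3: perturbations along the component.} Let
\[
\mathcal V=\Big\{v\in\R^I:\sum_{i\in I}\epsilon_iv_i=0\Big\}.
\]
For $v\in\mathcal V$ there are numbers $c_e$ on the edges of the component with $\sum_{e\ni i}c_e=v_i$ for all $i\in I$. To find them, take a spanning tree and remove its leaves one at a time; the equation at the last vertex follows from $v\in\mathcal V$.

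Let $X(\Omega)$ be the space of Lemma~\ref{le:supply} for the uniform distribution on $J$. For $g\in X(\Omega)$, define
\[
h_{v,g}=c_e\,\frac{g(Z,y)}{w_e(Z,y)}
\]
when $(Z,y)\in\Omega$ and the edge $e$ belongs to the component, and $h_{v,g}=0$ otherwise. This function lies in $X$, is linear in $g$, and is nonzero when $v$ and $g$ are. Its supremum norm is at most a constant, depending on $v$, times that of $g$.

The perturbation adds the signed measure $v_ig(z,y)\dd z$ to branch $i$, and this measure has total mass zero. Let $G(z,y)=\int_{-\infty}^zg(z',y)\dd z'$, with $g$ extended by zero. The function $H$ in \eqref{eq:Phi} then equals $s_iv_iG(z,y)$ at $r_i(z)$ for $i\in I$, and it vanishes off these branches. For $\psi=(\psi_+,\psi_-)\in\mathcal P^2$, write $\psi_i=\psi_\pm$ when $i\in I_\pm$. We obtain
\begin{equation}\label{eq:branches}
\Phi(h_{v,g})(\psi)=\sum_{i\in I}\int_Y m(\mathrm dy)\int_J\big[\psi_i(r_i+s_iv_iG)-\psi_i(r_i)\big]\,p_i\dd z .
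\end{equation}
If several functions $g$ are supported over disjoint intervals of $z$, then so are their primitives $G$. In that case $\Phi$ is additive over the corresponding perturbations.

\paragraph{Step 4: proportional branches.} Suppose that $p_i=v_i\rho$ for all $i\in I$, with constants $v_i>0$ and a single function $\rho$. Then $v\in\mathcal V$ by \eqref{eq:balance}. If $t$ is a primitive of $\rho$, then $r_i=\gamma_i+s_iv_it$ for constants $\gamma_i$. So \eqref{eq:branches} equals
\[
\widetilde\Phi(g)(\chi):=\int_Ym(\mathrm dy)\int_J\big[\chi(t+G)-\chi(t)\big]\,\rho\dd z,
\]
evaluated at the polynomial $\chi(x)=\sum_{i\in I}v_i\psi_i(\gamma_i+s_iv_ix)$ of degree at most $M$.

It is therefore enough to find small nonzero zeros of $\widetilde\Phi:X(\Omega)\to\mathcal P^*$. The linear part of this map is $-\iint\chi(t)\,g\dd z\,m(\mathrm dy)$. Since $t$ is strictly increasing, Lemma~\ref{le:supply} shows that it is onto. Lemma~\ref{le:zeros} applies.

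\paragraph{Step 5: branches that are not proportional.} In the remaining case, the analytic functions $p_i'/p_i$, $i\in I$, are not all identical. They are then all equal at only finitely many points of $J_0$. Let $X_0$ be the span of all the $h_{v,g}$, and let $\mathcal N\subset\mathcal P^2$ be the annihilator of $L(X_0)$. Then $(\mathcal P^2)^*/L(X_0)$ is the dual space $\mathcal N^*$. If $\mathcal N=\{0\}$, Lemma~\ref{le:zeros} applies at once, so assume otherwise.

By \eqref{eq:branches}, the linear and quadratic parts of $\Phi$ are
\begin{align}
L(h_{v,g})(\psi)&=-\iint g\sum_{i\in I}v_i\psi_i(r_i)\dd z\,m(\mathrm dy),\notag\\
Q(h_{v,g})(\psi)&=\frac12\iint G^2\,\Lambda_{z,v}(\psi)\dd z\,m(\mathrm dy),\label{eq:Q}
\end{align}
where
\[
\Lambda_{z,v}(\psi)=\sum_{i\in I}\psi_i''(r_i(z))\,p_i(z)\,v_i^2 .
\]

Fix a nonzero $\psi\in\mathcal N$. For each $v\in\mathcal V$, Lemma~\ref{le:supply} shows that $\sum_iv_i\psi_i(r_i(z))$ is constant on a set of $z$ with positive measure, and hence on $J$. So the vector of derivatives $(\psi_i\circ r_i)'$ is orthogonal to $\mathcal V$. This means that
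\[
(\psi_i\circ r_i)'=\epsilon_i\kappa\qquad(i\in I)
\]
for an analytic function $\kappa$. It is not identically zero, because $\psi\ne0$ and $I$ meets both sides. Differentiating $\psi_i'(r_i)=\epsilon_is_i\kappa/p_i$ gives $\psi_i''(r_i)\,p_i=\epsilon_i(\kappa/p_i)'$.

For fixed $z$, the quadratic form $v\mapsto\Lambda_{z,v}(\psi)$ on $\mathcal V$ therefore comes from the bilinear form
\[
\beta(v,\hat v)=\sum_{i\in I}\epsilon_i(\kappa/p_i)'\,v_i\hat v_i .
\]
The vector $p=(p_i(z))_{i\in I}$ lies in $\mathcal V$, and for $v\in\mathcal V$,
\[
\beta(p,v)=-\kappa\sum_{i\in I}\epsilon_i\frac{p_i'}{p_i}\,v_i .
\]
The derivative of \eqref{eq:balance} gives $\beta(p,p)=0$. For all but finitely many $z\in J_0$, we have $\kappa(z)\ne0$ and the ratios $p_i'/p_i$ are not all equal. At such $z$, some $v\in\mathcal V$ has $\beta(p,v)\ne0$. The form then takes both signs on the vectors $p+\tau v$ with $|\tau|$ small.

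Let $\Sigma\subset J_0$ be the support of the $z$-marginal of $\I_\Omega\dd z\,m(\mathrm dy)$. It is nonempty and has no isolated points, so it is infinite. We have shown that for each nonzero $\psi\in\mathcal N$, some $z\in\Sigma$ and $v\in\mathcal V$ satisfy $\Lambda_{z,v}(\psi)<0$. The functionals $\Lambda_{z,v}\in\mathcal N^*$ with $z\in\Sigma$ thus lie in no closed half-space through the origin. Hence finitely many of them, say $\Lambda_{z_k,v^k}$ with $v^k\ne0$, positively span $\mathcal N^*$. Positive spanning survives small perturbations, so we may take the $z_k\in\Sigma$ distinct.

Choose short disjoint intervals $J_k$ centered at the $z_k$. Each set $\Omega\cap(J_k\times Y)$ has positive measure, so its space of perturbations has infinite dimension. This space contains a nonzero $g_k$ for which $h_k=h_{v^k,g_k}$ lies in $\ker L$. Scale $g_k$ so that its primitive satisfies $\frac12\iint G_k^2=1$. By \eqref{eq:Q}, $Q(h_k)$ is an average of $\Lambda_{z,v^k}$ over $z\in J_k$. If the intervals are short enough, the $Q(h_k)$ still positively span $\mathcal N^*$.

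Because the intervals are disjoint, the $h_k$ are linearly independent and $Q(\sum_k t_kh_k)=\sum_k t_k^2Q(h_k)$. Lemma~\ref{le:zeros}, applied on $X_0$, completes the proof. \qed

\subsection*{A.4\quad Proof of Theorem~\ref{th:random}}

Fix $y$ with $0<\int\ell_y\dd\pi_\text{prior}<\infty$. The posterior is invariant under $K_y$, since $\min\{\ell_y(\theta),\ell_y(\theta')\}$ is symmetric in its arguments.

It is also the only invariant probability measure. From any starting point, every proposal with positive likelihood is accepted with positive probability, so $\pi_y\ll K_y(\theta,\cdot)$ for all $\theta$. Suppose $\nu$ is a nonzero difference of two invariant probability measures. Then $\nu^\pm K_y\ge(\nu K_y)^\pm=\nu^\pm$, and the total masses agree, so $\nu^+$ and $\nu^-$ are invariant. Both are nonzero, so $\pi_y$ is absolutely continuous with respect to each. This is impossible, since they are mutually singular.

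Now let $\theta\sim\phi_y$. Given $\omega$, the sign of the output has mean
\[
\Pr(\iota(\theta)\le\omega)-\Pr(\iota(\theta^+)\le\omega)=d_y(\omega).
\]
Put $\Gamma(x)=\int_{|x|}^1d_y(t)\dd t$. The output has the continuous distribution function
\[
F(x)=\tfrac12\big(1+x-\Gamma(x)\big),\qquad -1\le x\le1 .
\]
By invariance of $\pi_y$, the output for $\tilde\theta$ is uniform on $[-1,1]$ given $y$. As $\Gamma$ is even,
\[
\Pr(N=1\mid y)=\int_{-1}^1F(1-F)\dd x=\frac14\int_{-1}^1\big[1-(x-\Gamma(x))^2\big]\dd x=\frac13-\frac12\int_0^1\Gamma^2\dd x .
\]
The last integral vanishes exactly when $d_y=0$ almost everywhere. Since $\iota$ is injective, this says that $\phi_yK_y=\phi_y$, that is, $\phi_y=\pi_y$. In that case the three outputs are independent and uniform, so $N$ is uniform. Integrating over $y$ finishes the proof. \qed

\subsection*{A.5\quad Proof of Proposition~\ref{pr:limits}}

\emph{Part 1.} The argument follows Theorem 7 of \citet{modrak}. Partition $Y$ according to the orderings of $\Theta$, with ties, that the test quantities induce. There are finitely many cells. Let $\phi_y$ be the distribution of $\tilde\theta$ given the cell of $y$. Given the cell, the orderings are fixed and $\tilde\theta,\theta_1,\dots,\theta_M$ are independent and identically distributed. So $\phi$ passes for every $M$, and it passes continuous SBC by Lemma~\ref{le:moments}. It takes finitely many values and is therefore incorrect.

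\emph{Part 2.} Multiply the joint distribution by $1+h$ with $h\in X$ small. The data keep the marginal distribution $m$, and the posterior becomes $(1+h)\pi_y$. The rank probabilities of the program $\pi_y$ change by finitely many linear functionals of $h$. These all vanish at some nonzero $h$.

\emph{Part 3.} Theorem~\ref{th:three} gives the upper bound. For the lower bound, consider a single test quantity $f$. If it has atoms with positive probability, a perturbation inside an atom passes, as in Step 1 of Section A.3. Otherwise choose $Y_0\subset Y$ with $0<m(Y_0)<1$ and put
\[
T_y(x)=x+\big(\I[y\in Y_0]-m(Y_0)\big)\,x(1-x).
\]
Let $\phi_y$ have density $(T_y^{-1})'(U)$ with respect to $\pi_y$, where $U=C_f(f\mid y)$. This family is incorrect. However, $R=T_y^{-1}(U)$, so $\Pr(R\le x)=\E\,T_y(x)=x$.

Finally, let $Y=\{0,1\}$, with both points of positive probability. Use the quantities $U=C_\iota(\iota\mid y)$ and $U\,\I[y=0]$. The second has uniform continuous rank when $y=1$, whatever the program does. If it passes, the continuous rank of $U$ is therefore uniform given $y=0$. If $U$ passes as well, its rank is also uniform given $y=1$. That rank equals $F_y(U)$ almost surely, where $F_y$ is the distribution function of $U$ under $\phi_y$. A distribution function on $[0,1]$ that preserves the uniform distribution is the identity. Step 4 of Section A.1 now gives $\phi_y=\pi_y$ for both values of $y$. \qed

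\end{document}
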